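\documentclass[11pt,reqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{mathtools}
\usepackage{amssymb}
\usepackage[margin=1.12in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\sgn}{sgn}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\sg}[1]{^{\langle #1\rangle}}

\title[Optimal Kazhdan constants for $L_p$-subspaces]
{Optimal Kazhdan Constants for Subspaces and Quotients of $L_p$-Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We determine the optimal uniform spectral gap for isometric
representations on closed subspaces of $L_p$-spaces, for every
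$1<p<\infty$ and every sufficiently small Hilbert Kazhdan constant
$\kappa$.  For $p\ge2$ and every $\kappa$, the gap is at least
$2\kappa/p$, and the factor $2/p$ is best possible.  The constants
previously known at even exponents were exponentially small in $p$.
For quotients of $L_p$-spaces, we find the optimal gap up to universal
factors.
\end{abstract}

\maketitle

\section{Introduction and main results}

Kazhdan's property~$(T)$ forces an orthogonal representation to move
every vector by an amount proportional to its distance from the fixed
vectors; see \cite{BHV}.  This paper determines how much of that gap
survives on subspaces and quotients of $L_p$-spaces.

Throughout, $G$ is a locally compact second countable group, Banach
spaces are real, and measure spaces are arbitrary.  Unless stated
otherwise, representations are linear, isometric and strongly
continuous.  Let $Q\subseteq G$ be a compact set containing $e$, and let
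$0<\kappa\le2$.  We call $(Q,\kappa)$ a \emph{Hilbert Kazhdan pair} if
the inequality
\begin{equation}\label{eq:gap}
 \max_{g\in Q}\|\rho(g)x-x\|\ge c\,\dist\bigl(x,X^{\rho(G)}\bigr)
 \qquad(x\in X)
\end{equation}
holds with $c=\kappa$ for every representation $\rho$ on a Hilbert space
$X$.  Here $X^{\rho(G)}$ is the space of fixed vectors.

Bader, Furman, Gelander and Monod \cite[Theorem~A]{BFGM} showed that a
spectral gap persists on closed subspaces of $L_p$, $1<p<\infty$, when
$p\ne4,6,8,\dots$, and on quotients outside the conjugate exponents.
Cheng \cite[Theorem~1.1]{Cheng} recently settled the excluded cases by
proving \eqref{eq:gap} on subspaces at every even exponent $p=2m\ge4$.
The constant obtained there is $\kappa/(m2^m)$ for odd $m$ and at most
$\kappa/(3m8^m)$ for even $m$.  For representations of discrete groups
on $L_p$ itself, Brieussel and Zheng \cite{BZ} recorded the bound
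$\kappa/(p2^{p/2})$ for $p>2$ and a bound of order $\kappa^{2/p}$ for
$p<2$.  For Poincar\'e inequalities on graphs, Matou\v sek's
extrapolation \cite{Matousek}, \cite[Lemma~4.4]{NS} loses only a factor
of order $p$.  That argument needs an action on the ambient space, which
may not exist at even exponents.

Our main theorem gives the optimal constant.  For $0<\kappa\le\sqrt2$, put
\begin{equation}\label{eq:delta}
 \delta_p(\kappa)=(1+\theta)^{1/p}-(1-\theta)^{1/p},
 \qquad \theta=\kappa\sqrt{1-\kappa^2/4}.
\end{equation}
Thus $\delta_2(\kappa)=\kappa$, and Lemma~\ref{lem:tangent} shows that
\begin{equation}\label{eq:delta-size}
 \frac{2\kappa}p\le\delta_p(\kappa)\le
 \frac{2\kappa}p\Bigl(1-\frac{\kappa^2}2\Bigr)^{-1/2}
 \qquad(p>2,\ \kappa<\sqrt2).
\end{equation}

\begin{theorem}\label{thm:main}
Let $(Q,\kappa)$ be a Hilbert Kazhdan pair for $G$, let $1<p<\infty$, and
let $\rho$ be a representation of $G$ on a closed subspace $X$ of an
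$L_p$-space.  Then \eqref{eq:gap} holds with
\begin{enumerate}
\item[(i)] $c=2(\kappa/2)^{2/p}$, if $p\le2$;
\item[(ii)] $c=2\kappa/p$, if $p\ge2$;
\item[(iii)] $c=\delta_p(\kappa)$, if $p>2$ and $\kappa\le\kappa_p$.
Here $\kappa_p>0$ depends only on $p$, and one can take $\kappa_p=1/100$
for all $p\ge4$.
\end{enumerate}
Conversely, for given $p$ and $\kappa<\sqrt2$, no constant larger than
$2(\kappa/2)^{2/p}$ (if $p\le2$) or $\delta_p(\kappa)$ (if $p>2$) is
valid, even for finite groups acting on finite-dimensional
$\ell_p$-spaces.  In particular, the factor $2/p$ in {\rm(ii)} is optimal.
\end{theorem}

Part (ii) comes from a transference theorem that does not assume
property~$(T)$.  Call a vector \emph{centered} if the closed convex hull
of its orbit contains $0$.

\begin{theorem}\label{thm:transfer}
Let $2\le p<\infty$, let $\rho$ be a representation of $G$ on a closed
subspace $X$ of an $L_p$-space, and let $x\in X$ be a centered unit
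vector.  Then there are an orthogonal representation $\pi$ without
nonzero fixed vectors and a unit vector $\xi$ such that
\[
 \|\pi(g)\xi-\xi\|\le\frac p2\,\|\rho(g)x-x\|\qquad(g\in G).
\]
\end{theorem}

Quotients behave differently from subspaces as $p\to1$.

\begin{theorem}\label{thm:quotient}
Let $(Q,\kappa)$ be a Hilbert Kazhdan pair for $G$, let $1<p<\infty$, and
put $q=p/(p-1)$.  Every representation of $G$ on a quotient of an
$L_p$-space satisfies \eqref{eq:gap} with
\[
 c=\frac1{700}\cdot\frac{\kappa^{\max\{1,2/p\}}}{\max\{p,q\}}.
\]
For all $p$ and all $\kappa\le1$, this is optimal up to a universal factor.
\end{theorem}

The theorems also cover complex scalars.  Indeed, up to a constant
factor, $f\mapsto\operatorname{Re}(e^{it}f)$ embeds complex $L_p(\mu)$
isometrically in real $L_p(\mu\otimes dt)$, where $t\in[0,2\pi]$, and
quotients follow by duality.  The endpoint $p=1$ and the smallness of
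$\kappa$ in (iii) are genuine restrictions; see Remark~\ref{rem:limits}.
For $p>2$ and $\kappa_p<\kappa<\sqrt2$, we locate the best constant only
within the bounds \eqref{eq:delta-size}.  We do not treat subspaces of
quotients.

The proofs start from Cheng's two ideas: the power $x^{p/2}$ carries an
orthogonal representation, and an invariant weight lowers the exponent.
The difficulty is that projecting away from the fixed vectors shortens
$x^{p/2}$.  We restore the lost length by adding a vector obtained at a
lower exponent, and the deficit in H\"older's inequality pays for the
displacement of the added vector.  Hence no constant is lost along the
induction.  The weight comes from the Ryll-Nardzewski theorem, so it
exists even when $p/2$ is odd.  For $2<p<4$, we replace the power map by
the signed square root of a Bregman divergence.

Section~\ref{sec:prelim} contains these constructions.  The three
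theorems are proved in Section~\ref{sec:proofs}.

\section{Preliminaries}\label{sec:prelim}

We write $x_g=\rho(g)x$, $t\sg a=|t|^a\sgn t$ and $t_+=\max\{t,0\}$.  We
put $m=p/2$ and $q=p/(p-1)$.  When $p>2$, we also put $r=p/(p-2)$, so
that $1/m+1/r=1$.

\subsection{Isometric representations and centered vectors}

Let $X$ be uniformly convex and $x\in X$.  The point $x_0$ of least norm
in the closed convex hull of the orbit of $x$ is unique, and hence fixed.
The vector $x-x_0$ is centered, has the same displacements as $x$, and has
norm at least $\dist(x,X^{\rho(G)})$.  So it suffices to prove
\begin{equation}\label{eq:centered}
 \max_{g\in Q}\|x_g-x\|\ge c\qquad\text{for centered unit vectors }x.
\end{equation}
Bounded equivariant linear maps preserve centered vectors.  In an
orthogonal representation, $P$ denotes the projection onto the fixed
vectors, and $\xi$ is centered exactly when $P\xi=0$.  For a finitely
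supported probability measure $\nu$ on $G$, we have
\begin{equation}\label{eq:variance}
 \sum_{g,h}\nu(g)\nu(h)\|\pi(g)\xi-\pi(h)\xi\|^2\le2\|\xi-P\xi\|^2 .
\end{equation}

Some orthogonal representations below are constructed for $G$ as an
abstract group.  In each case we have a vector $\xi$ with $P\xi=0$ and
$\pi(g)\xi\to\xi$ as $g\to e$.  On the closed span of its orbit, $\pi$ is
then strongly continuous and has no nonzero fixed vectors.  We pass to
this span without further comment.

\subsection{Power maps and invariant weights}

Let $X\subseteq L_p(\mu)$ and $x\in X$.  Replacing $X$ by the closed span
of the orbit of $x$, we may assume that $X$ is separable and that $\mu$
is a finite measure on a standard Borel space.

Suppose that $p$ is not an even integer.  By Hardin's theorem
\cite{Hardin}, in the form of \cite[Corollary~2.20]{BFGM}, $X$ embeds
isometrically and equivariantly in an $L_p$-space on which $G$ acts by
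linear isometries.  We always use this embedding, and we do not need the
extended action to be continuous.  By the Banach--Lamperti theorem
\cite{Lamperti}, it has the form $\rho(g)f=h_g\cdot(f\circ T_g)$, with
$T_g$ a nonsingular automorphism and $h_g\ne0$ almost everywhere.  Then
\begin{equation}\label{eq:lamperti}
 \pi_0(g)f=h_g\sg m\cdot(f\circ T_g)
\end{equation}
is an orthogonal representation on $L_2(\mu)$.  We put $y^{[m]}=y\sg m$.

Suppose that $p$ is an even integer.  We then put $y^{[m]}=y^m$.
Comparing coefficients in the polynomial $t\mapsto\|y+tz\|_p^p$ shows that
each integral $\int y^{p-k}z^k\,d\mu$, $0\le k\le p$, is invariant under
the diagonal action on $y,z\in X$.  The case $k=m$ gives an orthogonal
representation $\pi_0$ on the closed span of $\{y^m:y\in X\}$ in
$L_2(\mu)$; this is \cite[Lemma~2.4]{Cheng}.

In both cases $\pi_0(g)y^{[m]}=(y_g)^{[m]}$ for $y\in X$.  Call
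$k\in(0,p)$ \emph{admissible} if $k$ is an even integer or $p$ is not.
For admissible $k$,
\begin{equation}\label{eq:moments}
 \int|y_g|^{p-k}|z_g|^k\,d\mu=\int|y|^{p-k}|z|^k\,d\mu
 \qquad(y,z\in X,\ g\in G).
\end{equation}

\begin{lemma}\label{lem:weight}
Let $x\in X$ be a unit vector, and let $k$ be admissible.  The closed
convex hull of $\{|x_g|^{p-k}:g\in G\}$ in $L_{p/(p-k)}(\mu)$ contains a
function $w\ge0$ such that
\[
 \int w|y_g|^k\,d\mu=\int w|y|^k\,d\mu\qquad(y\in X,\ g\in G).
\]
If $k\ge m$ and $A=\int w|x|^k\,d\mu$, then
\begin{equation}\label{eq:weight}
 \int w^{p/(p-k)}\,d\mu\le A,\qquad \|Px^{[m]}\|_2^2\le A.
\end{equation}
\end{lemma}

\begin{proof}
The closed convex hull $C$ is weakly compact.  Let $B_X$ be the unit ball
of $X$, and define a bounded operator
$R:L_{p/(p-k)}(\mu)\to\ell_\infty(B_X)$ by $Rw(y)=\int w|y|^k\,d\mu$.
By \eqref{eq:moments}, the weakly compact set $R(C)$ is the closed convex
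hull of an orbit of the natural isometric action on $\ell_\infty(B_X)$.
A group of linear isometries that preserves a nonempty weakly compact
convex set fixes a point of it \cite{RN}.  This gives $w$.

Choose finitely supported probability measures $\nu_n$ such that
$w_n=\sum\nu_n(g)|x_g|^{p-k}$ tends to $w$ in norm and almost everywhere.
Put $v_n=\sum\nu_n(g)|x_g|^k$.  Then $\|v_n\|_{p/k}\le1$ and
$\int wv_n\,d\mu=A$.  If $k\ge m$, Jensen's inequality gives
$w_n^{k/(p-k)}\le v_n$, and Fatou's lemma yields the first estimate.
For the second, the pointwise Cauchy--Schwarz inequality gives
\[
 \|Px^{[m]}\|_2^2\le\Bigl\|\sum_g\nu_n(g)x_g^{[m]}\Bigr\|_2^2
 \le\int w_nv_n\,d\mu\le A+\|w_n-w\|_{p/(p-k)}.\qedhere
\]
\end{proof}

\subsection{Estimates for the power map}

For $p>2$ and $y,h\ge0$, the deficit in Young's inequality is
\[
 D(y,h)=\frac{y^p}r+\frac{h^p}m-y^{p-2}h^2\ge0 .
\]
If $p\ge4$, then $y^{p-2}h^2\le(1-2/m)y^p+(2/m)y^mh^m$ by the
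arithmetic--geometric mean inequality.  Therefore
\begin{equation}\label{eq:young}
 D(y,h)\ge\frac1m(h^m-y^m)^2\qquad(p\ge4).
\end{equation}
The next lemma is the source of the function $\delta_p$.  Related
envelopes between $L_2$ and $L_p$ appear in \cite{IM}.

\begin{lemma}\label{lem:tangent}
Let $p>2$.  Define $\Gamma$ on $[0,2]$ by
$\Gamma(\kappa^2)=m^2\delta_p(\kappa)^2$ and $\Gamma(0)=0$.  Then $\Gamma$
is convex.  For $0<\kappa<\sqrt2$, the numbers $\delta=\delta_p(\kappa)$
and $\lambda=\Gamma'(\kappa^2)$ satisfy \eqref{eq:delta-size} and
\begin{equation}\label{eq:slope}
 1\le\lambda\le(1-\kappa^2/2)^{-2},\qquad m^2\delta^2\le\lambda\kappa^2 .
\end{equation}
For $a,b\in\R$, put
\begin{equation}\label{eq:yh}
 y=\Bigl(\frac{|a|^p+|b|^p}2\Bigr)^{1/p},\qquad h=\frac{|a-b|}\delta .
\end{equation}
If $\lambda\le m$, then
\begin{equation}\label{eq:tangent}
 \bigl(a\sg m-b\sg m\bigr)^2\le\kappa^2y^p+
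 \frac{m^2\delta^2}\lambda\Bigl(\frac{h^p-y^p}m-D(y,h)\Bigr).
\end{equation}
\end{lemma}

\begin{proof}
Put $\gamma=1-\kappa^2/2=\sqrt{1-\theta^2}$, and write
$1\pm\theta=\gamma e^{\pm T}$, so that $\cosh T=1/\gamma$.
Differentiating
$\delta^2=(1+\theta)^{1/m}+(1-\theta)^{1/m}-2\gamma^{1/m}$ gives
\[
 \Gamma'(\kappa^2)=m(\cosh T)^{1/r}\Bigl(1-\frac{\sinh(T/r)}{\sinh T}\Bigr).
\]
Both variable factors are positive and increase with $T$, and the limit at
$T=0$ is $1$.  Since $\sinh T-\sinh(T/r)\le(T/m)\cosh T$, the right side
is at most $\cosh^2T$.  This proves convexity and \eqref{eq:slope}.
Integrating the bounds on $\Gamma'$ gives \eqref{eq:delta-size}.

By homogeneity we may take $y=1$.  Then \eqref{eq:tangent} reads
\[
 \bigl(a\sg m-b\sg m\bigr)^2\le\kappa^2+
 \frac{m^2}\lambda\bigl((a-b)^2-\delta^2\bigr).
\]
If $ab\ge0$ and $t$ denotes the left side, then $m^2(a-b)^2=\Gamma(t)$.
The inequality then says that $\Gamma$ lies above its tangent at
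$\kappa^2$.  If $ab<0$, the left side is at most
\[
 \max\{|a|,|b|\}^{p-2}(a-b)^2\le2^{1-1/m}(a-b)^2\le m(a-b)^2 .
\]
We conclude using $\lambda\le m$ and $m^2\delta^2\le\lambda\kappa^2$.
\end{proof}

\subsection{Reduction of the exponent}

Let $p\ge4$.  Put $k=m+1$ if $m$ is an odd integer, and $k=m$ otherwise.
Then $k$ is admissible and $2\le m\le k\le2p/3$.  For $s\ge0$ and
$\Lambda\ge1$, we claim that
\begin{equation}\label{eq:52}
 3\Lambda\frac{k^2}{p^2}s^2-\frac1m(s^m-1)_+^2\le\frac{52}{27}\Lambda^2 .
\end{equation}
Indeed, put $\vartheta=k^2/p^2$ and $v=s^2-1$.  Since $s^m-1\ge mv/2$,
the left side is at most
\[
 3\Lambda\vartheta(1+v)-\frac m4v_+^2
 \le\Lambda^2\Bigl(3\vartheta+\frac{9\vartheta^2}m\Bigr).
\]
Either $\vartheta=1/4$ and $m\ge2$, or $\vartheta\le4/9$ and $m\ge3$.  In
both cases the last bracket is at most $4/3+16/27=52/27$.

\begin{lemma}\label{lem:descent}
Let $p\ge4$, and suppose that Theorem~\ref{thm:transfer} holds at the
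exponent $k$.  Let $x\in X\subseteq L_p(\mu)$ be a centered unit vector.
Then there are an orthogonal representation $\pi$ and a vector $\xi\ne0$
with $P\xi=0$ such that, for every $g\in G$:
\begin{enumerate}
\item[(a)] $\|\pi(g)\xi-\xi\|\le m\|x_g-x\|\,\|\xi\|$;
\item[(b)] if $\kappa\le1/100$ and $\|x_g-x\|<\delta_p(\kappa)$, then
$\|\pi(g)\xi-\xi\|<\kappa\|\xi\|$.
\end{enumerate}
\end{lemma}

\begin{proof}
Take $w$ and $A$ from Lemma~\ref{lem:weight}, and put $u=x^{[m]}$.  We
assume $A>0$.  If $A=0$, then $Pu=0$, and the argument below applies to
$\xi=u$ with all terms containing $A$ deleted.

Let $\|\cdot\|_w$ be the norm of $L_k(A^{-1}w\,d\mu)$.  It defines an
invariant seminorm on $X$ that is dominated by a multiple of
$\|\cdot\|_p$.  So $\rho$ induces a representation on the closure of the
image of $X$ in this $L_k$-space, and there $x$ is a centered unit vector.
By hypothesis, we obtain $\pi_1$ and a unit vector $\eta$ with $P\eta=0$
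and $\|\pi_1(g)\eta-\eta\|\le(k/2)\|x_g-x\|_w$.  Put
\[
 \pi=\pi_0\oplus\pi_1,\qquad \xi=(u-Pu)\oplus\sqrt{3A}\,\eta .
\]
By \eqref{eq:weight},
\begin{equation}\label{eq:xi}
 \|\xi\|^2\ge1+2A,\qquad
 \|\pi(g)\xi-\xi\|^2\le\bigl\|x_g^{[m]}-x^{[m]}\bigr\|_2^2
 +3A\frac{k^2}4\|x_g-x\|_w^2 .
\end{equation}

We next bound the deficit from below.  Let $y,h\in L_p(\mu)$ be
nonnegative, and put $f=|h^m-y^m|$.  H\"older's inequality and
\eqref{eq:weight} give $\int wf^{k/m}\,d\mu\le A^{1-k/p}\|f\|_2^{k/m}$.
Since $k/m\ge1$, the triangle inequality yields
\[
 \|h\|_w^m-\|y\|_w^m\le\|f\|_{L_{k/m}(A^{-1}w\,d\mu)}\le A^{-1/2}\|f\|_2 .
\]
Together with \eqref{eq:young}, this proves
\begin{equation}\label{eq:deficit}
 \int D(y,h)\,d\mu\ge\frac Am\bigl(\|h\|_w^m-\|y\|_w^m\bigr)_+^2 .
\end{equation}

(a) We may assume $d=\|x_g-x\|>0$.  Put $h=|x_g-x|/d$, $s=\|h\|_w$ and
$y_t=|(1-t)x+tx_g|$ for $0\le t\le1$.  Then $\|y_t\|_p\le1$ and
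$\|y_t\|_w\le1$.  Differentiation along the segment, Cauchy--Schwarz and
\eqref{eq:deficit} give
\[
 \bigl\|x_g^{[m]}-x^{[m]}\bigr\|_2^2
 \le m^2d^2\int_0^1\!\!\int y_t^{p-2}h^2\,d\mu\,dt
 \le m^2d^2\Bigl(1-\frac Am(s^m-1)_+^2\Bigr).
\]
By \eqref{eq:xi} and \eqref{eq:52} with $\Lambda=1$,
\[
 \|\pi(g)\xi-\xi\|^2\le m^2d^2\Bigl(1+\frac{52}{27}A\Bigr)
 \le m^2d^2\|\xi\|^2 .
\]

(b) Let $\delta,\lambda$ be as in Lemma~\ref{lem:tangent}, and note that
$\lambda\le m$.  Define $y,h$ pointwise by \eqref{eq:yh} with $a=x_g$ and
$b=x$.  Then $\|y\|_p=1$ and $\|h\|_p<1$.  Put $s=\|h\|_w$ and
$s'=(1-\delta)s$.  Since $y\le|x|+\delta h$, we have
$\|y\|_w\le1+\delta s$.  By convexity of $t\mapsto t^m$,
\[
 \bigl(s^m-(1+\delta s)^m\bigr)_+\ge(s'^m-1)_+ .
\]
Also $|a^{[m]}-b^{[m]}|\le|a\sg m-b\sg m|$.  Integrate \eqref{eq:tangent},
and use \eqref{eq:xi} and \eqref{eq:deficit}.  With
$\Lambda=\lambda/(1-\delta)^2$, we get
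\[
 \|\pi(g)\xi-\xi\|^2<\kappa^2+\frac{m^2\delta^2A}\lambda
 \Bigl(3\Lambda\frac{k^2}{p^2}s'^2-\frac1m(s'^m-1)_+^2\Bigr)
 \le\kappa^2\Bigl(1+\frac{52}{27}\Lambda^2A\Bigr).
\]
For $\kappa\le1/100$, \eqref{eq:slope} and \eqref{eq:delta-size} give
$\lambda<1.001$ and $\delta<0.0051$.  Hence $\Lambda^2<27/26$, and the
right side is at most $\kappa^2(1+2A)\le\kappa^2\|\xi\|^2$.
\end{proof}

\subsection{Exponents between two and four}

Let $2<p<4$, so that $1<m<2<r$.  For $a,c\in\R$, define
\[
 \varphi(a,c)=\sgn(a-c)\bigl(|a|^p-p\,a\,c\sg{p-1}+(p-1)|c|^p\bigr)^{1/2}.
\]
This function is continuous, $\varphi(a,0)=a\sg m$, and
$\varphi(ta,tc)=t\sg m\varphi(a,c)$ for $t\in\R$.  The function
$\varphi(t):=\varphi(t,1)$ is of class $C^1$.  We put
\[
 W(t)=\frac{\varphi'(t)^2}{m^2}=\frac{(t\sg{p-1}-1)^2}{|t|^p-pt+p-1},
\]
where the last expression is extended by continuity at $t=1$.

\begin{lemma}\label{lem:W}
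For every $t\in\R$, we have $W(t)^r<|t|^p+pt+r(p-1)$.
\end{lemma}

\begin{proof}
Put $s=|t|^{p-1}$.  Suppose first that $t\ge0$.  The denominator of $W$
equals $q\int_1^s(z-1)z^{q-2}\,dz$.  Substituting $z=1+v(s-1)$ and
applying Jensen's inequality, we obtain
\[
 \frac1{W(t)}=\int_0^1\Bigl(s+\frac{1-v}v\Bigr)^{q-2}qv^{q-1}\,dv
 \ge(s+p-1)^{q-2}.
\]
Since $(2-q)r=q$ and $1<q<2$, it follows that
\[
 W(t)^r\le(s+p-1)^q\le s^q+q(p-1)s^{q-1}+(p-1)^q=t^p+pt+(p-1)^q .
\]
This suffices, because $(p-1)^{1/(p-1)}<2<r$.

Now let $t=-\tau$ with $\tau>0$, so that
$W(t)=(s+1)^2/(\tau^p+p\tau+p-1)$.  If $\tau\le1$, termwise comparison
gives $W(t)\le1$, while $\tau^p-p\tau+r(p-1)\ge(r-1)(p-1)>1$.  If
$\tau\ge1$, then
\[
 \tau^{p-2}(\tau^p+p\tau+p-1)\ge(s+1)(s+p-1).
\]
Hence, by Bernoulli's inequality,
\[
 W(t)^r\le\tau^p\Bigl(1+\frac{p-2}{s+1}\Bigr)^{-r}
 \le\tau^p\Bigl(1+\frac p{s+1}\Bigr)^{-1}
 =\tau^p-p\tau+p\,\frac{(p+1)\tau}{s+p+1}.
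\]
It remains to show that the last fraction is less than $(p-1)/(p-2)$.
If $p\le3$, the bound $s+p-2\ge(p-1)\tau$ shows that it is less than
$(p+1)/(p-1)\le(p-1)/(p-2)$.  If $3<p<4$, the bound $s\ge\tau^2$ shows
that it is at most $\sqrt{p+1}/2<3/2<(p-1)/(p-2)$.
\end{proof}

\begin{lemma}\label{lem:perturb}
There is $\kappa_p>0$ with the following property.  For each
$\kappa\le\kappa_p$ there is $\beta\in\R$ such that, in the notation of
Lemma~\ref{lem:tangent}, all $a,b\in\R$ satisfy
\begin{equation}\label{eq:perturb}
 (\varphi(a)-\varphi(b))^2\le\kappa^2(y^p+p-1)
 +\frac{m\delta^2}\lambda(h^p-y^p)+\beta(a+b).
\end{equation}
\end{lemma}

\begin{proof}
Write $\Delta f=f(a)-f(b)$ and $\psi(t)=\varphi(t)-t\sg m$.  Positive
constants $C,C'$ below depend only on $p$.  Expanding the square root gives
\begin{equation}\label{eq:psi}
 \psi'(t)=\frac d{dt}\bigl(-m|t|^{1-m}\bigr)
 -\frac{m(p-1)}2|t|^{-m-1}(1+o(1))\qquad(|t|\to\infty).
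\end{equation}
Thus $|\psi'(t)|\le C(1+|t|)^{-m}$, and $\psi$ is bounded.  Treating the
cases $|a-b|\le y/2$ and $|a-b|>y/2$ separately, we get
$|\Delta\psi|\le C|a-b|/(1+y)$.  Since
$|\Delta(t\sg m)|\le Cy^{m-1}|a-b|$ and $m<2$,
\begin{equation}\label{eq:R}
 R:=(\Delta\varphi)^2-(\Delta(t\sg m))^2
 =2\Delta(t\sg m)\Delta\psi+(\Delta\psi)^2\le C(a-b)^2 .
\end{equation}
When $ab>0$ and $|a-b|/y$ is small, homogeneity and symmetry give
\[
 -2m\,\Delta(t\sg m)\,\Delta(|t|^{1-m})=(a+b)\,\chi\bigl((a-b)^2/y^2\bigr),
\]
where $\chi$ is smooth near $0$, $\chi(0)=0$ and $\chi'(0)=m^2(m-1)$.  Put
\[
 \beta=\chi(\delta^2),\qquad
 E=\frac\lambda{m^2\delta^2}\bigl(R-\beta(a+b)\bigr).
\]
As $\kappa\to0$, we have $\delta\to0$ and $\lambda\to1$.  By
\eqref{eq:slope} and \eqref{eq:tangent}, it suffices to prove that
$E\le D(y,h)+p-1$ for all $a,b$ when $\kappa$ is small.  Suppose that this
fails along a sequence of triples $(\kappa,a,b)$ with $\kappa\to0$.
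After passing to a subsequence, one of three cases occurs.

\emph{Case 1: $a,b\to t$ and $h\to h_0$, with finite limits.}  Then
$E\to(W(t)-|t|^{p-2})h_0^2-(p-2)t$.  Young's inequality and
Lemma~\ref{lem:W} give
\[
 W(t)h_0^2<\frac{h_0^p}m+\frac{|t|^p}r+(p-2)t+p-1 .
\]
So the limit of $E$ is strictly less than $D(|t|,h_0)+p-1$, a
contradiction.

\emph{Case 2: $h\to\infty$ and $h\ge2y$.}  Here $D(y,h)\ge C'h^p$, while
$E\le C(h^2+y)$ by \eqref{eq:R}.  This is again a contradiction.

\emph{Case 3: $y\to\infty$ and $h\le2y$.}  Since $|a-b|\le2\delta y$, the
numbers $a,b$ are eventually large and of the same sign.  By
\eqref{eq:psi}, the function $\psi(t)+m|t|^{1-m}$ decreases between them.
Hence
\[
 R\le(a+b)\chi(\delta^2h^2/y^2)+C\delta^2h^2y^{-p},
 \qquad E\le Cy\,|h/y-1|+Cy^{2-p}.
\]
Since $D(y,h)\ge C'y^p(h/y-1)^2$ for $h\le2y$, we obtain
$E-D(y,h)\le Cy^{2-p}\to0$.  This contradiction completes the proof.
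\end{proof}

\begin{lemma}\label{lem:bregman}
For $2<p<4$, the conclusions of Lemma~\ref{lem:descent} hold with
$\kappa_p$ in place of $1/100$.
\end{lemma}

\begin{proof}
We use $\pi=\pi_0$ from \eqref{eq:lamperti}.  First we find a
$\rho$-fixed function $c\in L_p(\mu)$ with $P\varphi(x,c)=0$.  The
radicand in $\varphi(a,c)$ has $c$-derivative $p(p-1)|c|^{p-2}(c-a)$, so
$\varphi(a,c)$ decreases in $c$.  Thus
\[
 I(a,v)=-\int_0^v\varphi\bigl(a,z\sg{1/m}\bigr)\,dz
\]
is convex in $v$.  It is continuous and homogeneous of degree $2$ in
$(a\sg m,v)$, and $I(0,v)=\sqrt{p-1}\,v^2/2$.  Consequently
\[
 I(a,v)\ge v^2/4-C|a|^p,\qquad|\partial_vI(a,v)|\le C(|a|^m+|v|).
\]
The functional $v\mapsto\int I(x,v)\,d\mu$ on $L_2(\mu)$ is therefore
convex, continuous, coercive and G\^ateaux differentiable.  Let $v$
minimize it over the $\pi$-fixed vectors.  Then $c=v\sg{1/m}$ is
$\rho$-fixed, and the first-order condition says that
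$\xi=\varphi(x,c)$ satisfies $P\xi=0$.

By \eqref{eq:lamperti}, $\pi(g)\xi=\varphi(x_g,c)$.  The integral
$\int x_gc\sg{p-1}\,d\mu$ does not depend on $g$, and it vanishes because
$x$ is centered.  Hence
\[
 \|\xi\|^2=1+(p-1)\|c\|_p^p .
\]
By Lemma~\ref{lem:W} and homogeneity,
\[
 \bigl(\partial_a\varphi(a,c)\bigr)^2\le m^2U(a,c)^{1/r},\qquad
 U(a,c)=|a|^p+p\,a\,c\sg{p-1}+r(p-1)|c|^p .
\]
Every $z$ on the segment from $x$ to $x_g$ satisfies
$\int U(z,c)\,d\mu\le1+r(p-1)\|c\|_p^p$.  Integrating along this segment
and using H\"older's and Bernoulli's inequalities, we find
\[
 \|\pi(g)\xi-\xi\|^2\le m^2\|x_g-x\|^2\bigl(1+r(p-1)\|c\|_p^p\bigr)^{1/r}
 \le m^2\|x_g-x\|^2\|\xi\|^2 .
\]
This is (a).  For (b), apply \eqref{eq:perturb} to $x_g/c$ and $x/c$, and
multiply by $|c|^p$.  The resulting inequality extends to the set
$\{c=0\}$ by continuity.  Its last term $\beta c\sg{p-1}(x_g+x)$ has
integral zero, so
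\[
 \|\pi(g)\xi-\xi\|^2\le\kappa^2\|\xi\|^2
 +\frac{m\delta^2}\lambda\Bigl(\frac{\|x_g-x\|^p}{\delta^p}-1\Bigr).
 \qedhere
\]
\end{proof}

\section{Proofs of the main results}\label{sec:proofs}

\subsection{The spectral-gap estimates for subspaces}

\begin{proof}[Proof of Theorem~\ref{thm:transfer}]
For $p=2$, take $\xi=x$.  For $2<p<4$, apply Lemma~\ref{lem:bregman}.
For $p\ge4$, Lemma~\ref{lem:descent}(a) reduces the theorem to an exponent
in $[2,2p/3]$.  Finitely many such reductions finish the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}, parts {\rm(i)--(iii)}]
We verify \eqref{eq:centered}.  Part (ii) is immediate from
Theorem~\ref{thm:transfer}.  If (iii) failed, part (b) of
Lemma~\ref{lem:descent} or Lemma~\ref{lem:bregman} would give a vector
$\xi\ne0$ with $P\xi=0$ and
$\max_{g\in Q}\|\pi(g)\xi-\xi\|<\kappa\|\xi\|$.  This is impossible.

For (i), we combine the negative-type argument used for fixed points in
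\cite{BFGM} with an inequality of Williams and Wells \cite{WW}.  The
latter states that a random variable $f$ and an independent copy $f'$
satisfy
\begin{equation}\label{eq:WW}
 \E|f-f'|^p\ge2^{p-1}\,\E|f-\E f|^p\qquad(1\le p\le2).
\end{equation}
To see this, consider the operator
$K\mapsto\int(K(\cdot,\omega)-K(\omega,\cdot))\,d\omega$.  Its norm is at
most $2$ on $L_1$ and $\sqrt2$ on $L_2$, hence at most $2^{1/p}$ on $L_p$.
It maps $f-f'$ to $2(f-\E f)$.

Since $p\le2$, the function $g\mapsto\|x_g-x\|^p$ is conditionally of
negative type.  It is bounded, so it equals $\|\pi(g)\xi-\xi\|^2$ for an
orthogonal representation $\pi$ and a vector $\xi$ with $P\xi=0$; see
\cite[Chapter~2]{BHV}.  For a finitely supported probability measure
$\nu$, put $\bar x=\sum\nu(g)x_g$.  By \eqref{eq:variance} and the
pointwise use of \eqref{eq:WW},
\[
 2\|\xi\|^2\ge\sum_{g,h}\nu(g)\nu(h)\|x_g-x_h\|^p
 \ge2^{p-1}\sum_g\nu(g)\|x_g-\bar x\|^p .
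\]
As $x$ is centered, we can let $\bar x\to0$.  Thus
$\|\xi\|^2\ge2^{p-2}$, and $\max_{g\in Q}\|x_g-x\|^p\ge2^{p-2}\kappa^2$.
\end{proof}

\subsection{Extremal examples}

\begin{proof}[Proof of the converse in Theorem~\ref{thm:main}]
Let $p\le2$, and fix $\kappa^2/4<t<t'<1/2$.  Let $G=\{\pm1\}^n$ act
diagonally on $\ell_p^n$.  Let $Q$ consist of the elements with at most
$t'n$ entries equal to $-1$.  Choose the entries of $g$ independently,
each equal to $-1$ with probability $t$.  Then $g\in Q$ with probability
$1-o(1)$, and every nontrivial character takes the value $-1$ with
probability at least $t$.  So $(Q,\kappa)$ is a Hilbert Kazhdan pair for
large $n$.  There are no nonzero fixed vectors, and $Q$ moves the unit
vector $n^{-1/p}(1,\dots,1)$ by at most $2t'^{1/p}$.  Now let
$t'\to\kappa^2/4$.

Let $p>2$.  By increasing $\kappa$ slightly and using continuity, we may
assume that $\theta$ in \eqref{eq:delta} is rational.  Put
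\[
 \beta=\sqrt{\frac{1+\theta}{1-\theta}},\qquad
 \gamma=\frac{2\beta}{1+\beta^2}=1-\frac{\kappa^2}2 .
\]
Choose disjoint finite sets $E_0,\dots,E_{n-1}$ with $|E_j|=N\beta^{-2j}$,
and let $\Omega=\bigcup_jE_j\times\{0,1\}$.  Give the points of
$E_j\times\{i\}$ the level $\ell=j+i$.  Let $G$ consist of the
permutations of $\Omega$ that preserve or exchange the two parity classes
of $\ell$.  Let $K$ be the subgroup preserving $\ell$, let $s$ be the
involution changing the second coordinate, and put $Q=KsK\cup\{e\}$.

Let $g$ be uniformly distributed on $KsK$.  It changes every level by
$\pm1$.  If $0<\ell(\omega)<n$, the level of $\omega$ goes up with
probability $1/(1+\beta^2)$.  At levels $0$ and $n$ the move is forced.
It follows that
\begin{equation}\label{eq:drift}
 \E\beta^{\ell(g\omega)}\le\gamma\beta^{\ell(\omega)}
 \quad\text{if }\ell(\omega)>0,\qquad
 \E\beta^{\ell(g\omega)}\ge\gamma\beta^{\ell(\omega)}
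 \quad\text{if }\ell(\omega)<n .
\end{equation}

We check that $(Q,\kappa)$ is a Hilbert Kazhdan pair by path coupling, as
in \cite{BD}.  Let $\pi$ be an orthogonal representation without nonzero
fixed vectors.  The operator $T=\E\pi(g)=\E\pi(g^{-1})$ is self-adjoint
and has finite spectrum.  Suppose that $T\xi=\alpha\xi$ with $\xi\ne0$ and
$\alpha>\gamma$.  Then $\xi$ is $K$-fixed.  For $\omega,\omega'$ in the
same parity class, let $F(\omega,\omega')$ be the displacement of $\xi$
under the transposition $(\omega\,\omega')$.  It vanishes when the two
levels agree.  Let $M\ge0$ be the least constant such that
$F(\omega,\omega')\le M|\beta^{\ell(\omega')}-\beta^{\ell(\omega)}|$ for
all such pairs.  If $\ell(\omega)<\ell(\omega')$, these levels differ by
at least $2$, so $\ell(g\omega)\le\ell(g\omega')$.  By \eqref{eq:drift},
\[
 \alpha F(\omega,\omega')\le\E F(g\omega,g\omega')
 \le M\gamma\bigl(\beta^{\ell(\omega')}-\beta^{\ell(\omega)}\bigr).
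\]
Hence $M=0$, and $\xi$ is fixed by the index-two subgroup preserving
parity.  Then $\alpha\xi=T\xi=\pi(s)\xi$, so $\alpha=1$ and $\xi$ is
fixed by $G$, a contradiction.  Thus $T\le\gamma$, and every $\xi$
satisfies $\E\|\pi(g)\xi-\xi\|^2\ge\kappa^2\|\xi\|^2$, as required.

Finally, let $G$ act on $\ell_p(\Omega)$ by permutations, and put
$x=\beta^{2\ell/p}$.  For every $g\in KsK$,
\[
 \|x\|^p=Nn(1+\beta^2),\qquad\|x_g-x\|^p=2Nn(\beta^{2/p}-1)^p .
\]
So $\|x_g-x\|=\delta_p(\kappa)\|x\|$.  The fixed vectors are the
constants.  Since $|\Omega|\ge N$, the constant nearest to $x$ is
$O(n^{1/p})$.  This is negligible compared with $x$ on the levels
$\ell\ge\sqrt n$, which carry all but a fraction $o(1)$ of $\|x\|^p$.
Therefore $\dist(x,\R1)/\|x\|\to1$ as $n\to\infty$, which completes the
proof.
\end{proof}

\begin{remark}\label{rem:limits}
For every $p>2$, part (iii) fails when $\kappa$ is near $\sqrt2$.  Let
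$G=(\Z/N)^2\rtimes\Z/2$ act on $L_p((\Z/N)^2)$, with the uniform
probability measure, by translations and by $f(i,j)\mapsto-f(j,i)$.  There
are no nonzero fixed vectors.  Let $Q$ consist of $e$ and the nontrivial
coset of $(\Z/N)^2$.  In an orthogonal representation without fixed
vectors, the average over this coset is minus a projection.  So
$(Q,\sqrt2)$ is a Hilbert Kazhdan pair.  Let $x(i,j)=-1$ if $i=0$, and
$x(i,j)=t:=N^{-2/p}$ otherwise.  For $g\in Q$ and large $N$,
\[
 \|x_g-x\|^p\le\frac{2(1-t)^p}N+\frac{2^{p+1}}{N^2}<\frac2N
 \le\delta_p(\sqrt2)^p\|x\|^p .
\]

At $p=1$ there is no uniform gap for any infinite discrete group $G$.  The
space $\ell_1(G)$ with the norm $\|f\|_1+M|\sum f|$ embeds isometrically
in $L_1$ and has no nonzero translation-invariant vector.  A point mass
has norm $M+1$ but is moved by at most $2$.
\end{remark}

\subsection{Quotients}

We first record an estimate for random walks.  Its proof is that of Naor
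and Peres \cite[Theorem~2.1]{NP}; we repeat it to get a constant that
stays bounded as $p\to1$.

\begin{lemma}\label{lem:walk}
Let $1<p\le2$, let $\rho$ be a representation on a quotient $X$ of an
$L_p$-space, and let $x\in X$.  Let $s_1,s_2,\dots$ be independent elements
of $G$ with the same symmetric law, and put $g_j=s_1\cdots s_j$ and
$g_0=e$.  If $\|x_{s_1}-x\|\le d$ almost surely, then
$\E\|x_{g_N}-x\|^p\le18Nd^p$ for all $N\ge1$.
\end{lemma}

\begin{proof}
Real numbers satisfy $|a+b|^p\le|a|^p+p\,a\sg{p-1}b+2|b|^p$.  If
$\tilde a$ is the lift of least norm of $a\in X$, then
$\tilde a\sg{p-1}$ annihilates the kernel of the quotient map.  Applying
the scalar inequality to such lifts shows that
$\E\|a+Z\|^p\le\|a\|^p+2\E\|Z\|^p$ for each bounded $X$-valued random
variable $Z$ of mean zero.

Put $b(g)=x_g-x$, $v=\E b(s_1)$, and
\[
 M=\sum_{j=1}^N\rho(g_{j-1})(b(s_j)-v),\qquad
 M'=\sum_{j=1}^N\rho(g_j)(b(s_j^{-1})-v).
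\]
Then $M$ is a sum of martingale differences of norm at most $2d$, so
$\E\|M\|^p\le2N(2d)^p$.  By symmetry, $\rho(g_N)^{-1}M'$ has the law of
$M$.  Telescoping gives $2b(g_N)=M-M'+v-\rho(g_N)v$.  Therefore
$(\E\|b(g_N)\|^p)^{1/p}\le3d(2N)^{1/p}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:quotient}]
The case $p=2$ is trivial, so let $p\ne2$.  Subtracting a nearest fixed
vector and rescaling, we may assume that
$\|x\|=\dist(x,X^{\rho(G)})=1$.  Put $d=\max_{g\in Q}\|x_g-x\|$.

The space $X$ is uniformly convex and uniformly smooth.  The norming
functional $y$ of $x$ vanishes on $X^{\rho(G)}$.  It is centered for the
dual action.  Indeed, otherwise some nonzero fixed functional would vanish
on $X^{\rho(G)}$, although its norming vector is fixed.  The orbit map of
$y$ is continuous, since the duality map is.  Let $Y$ be the closed span of
this orbit.  It embeds isometrically in an $L_q$-space, and we apply
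Section~2.2 to it at the exponent $q$.  In particular, $u=y^{[q/2]}$ lies
in an orthogonal representation $\pi_0$.

By uniqueness of norming functionals, $x_g$ acts on $Y$ by integration
against $f_g=y_g\sg{q-1}$.  Writing $f=f_e$, we get
\begin{equation}\label{eq:S}
 S(g):=\langle x_g-x,y_g-y\rangle=\int(f_g-f)(y_g-y)\,d\mu
 \le\|x_g-x\|\,\|y_g-y\| .
\end{equation}
We use the scalar inequalities
\begin{equation}\label{eq:SV}
 \frac4{pq}\bigl(a\sg{q/2}-b\sg{q/2}\bigr)^2
 \le(a-b)\bigl(a\sg{q-1}-b\sg{q-1}\bigr)
 \le2\bigl(a\sg{q/2}-b\sg{q/2}\bigr)^2 .
\end{equation}
The first is Cauchy--Schwarz for $\int_b^a|t|^{q/2-1}\,dt$.  The second
follows on expanding, since
\[
 2|ab|^{q/2}\le|a||b|^{q-1}+|a|^{q-1}|b|\le|a|^q+|b|^q .
\]
In particular, $\|\pi_0(g)u-u\|^2\le\frac{pq}4S(g)$.

If $q\notin4\Z$, then $u=y\sg{q/2}$.  For a finitely supported probability
measure $\nu$, let $\bar x,\bar y$ be the $\nu$-averages of the two
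orbits.  By \eqref{eq:SV} and \eqref{eq:variance},
\[
 2-2\langle\bar x,\bar y\rangle=\sum_{g,h}\nu(g)\nu(h)S(g^{-1}h)
 \le4\|u-Pu\|^2 .
\]
Letting $\bar y\to0$, we obtain
\begin{equation}\label{eq:half}
 \|u-Pu\|^2\ge\frac12\qquad(q\notin4\Z).
\end{equation}

\emph{The case $p>2$.}  Put $z=f_g-f$ and
$\omega=\int_0^1|f+tz|^{p-2}\,dt$.  Then $\|\omega\|_r\le1$ and
$y_g-y=(p-1)\omega z$.  H\"older's inequality gives
\[
 \|y_g-y\|^2\le(p-1)^2\int\omega z^2\,d\mu=(p-1)S(g).
\]
By \eqref{eq:S}, $S(g)\le(p-1)\|x_g-x\|^2$.  Hence
$\|\pi_0(g)u-u\|\le m\|x_g-x\|$, and \eqref{eq:half} yields
$d\ge\sqrt2\,\kappa/p$.

\emph{The case $p<2$.}  Now $q>2$, and we have the standard estimates
\begin{equation}\label{eq:monotone}
 S(g)\ge2^{2-q}\|y_g-y\|^q,\qquad
 S(g)\ge\frac12\int|y|^{q-2}(y_g-y)^2\,d\mu .
\end{equation}
The first of these and \eqref{eq:S} give $S(g)\le2^{2-p}\|x_g-x\|^p$.
Thus $\|\pi_0(g)u-u\|^2\le q\|x_g-x\|^p$, and
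\[
 \|u-Pu\|\le\varepsilon/2,\qquad\text{where }
 \varepsilon=2(qd^p)^{1/2}/\kappa .
\]
If $q\notin4\Z$, then \eqref{eq:half} gives $d^p\ge\kappa^2/(2q)$.

Suppose that $q\in4\Z$.  Then $u=|y|^{q/2}$, and
$\|\pi_0(g)u-u\|\le\varepsilon$ for every $g\in G$.  We have
$|y|^{q-2}=u^\alpha$ with $\alpha=2-4/q\in[1,2)$.  Differentiation along a
segment and H\"older's inequality therefore give
$\bigl\||y_g|^{q-2}-|y|^{q-2}\bigr\|_{q/(q-2)}\le2\varepsilon$.  The
weight $w$ given by Lemma~\ref{lem:weight} for $y$ and $k=2$ is thus
within $2\varepsilon$ of $|y|^{q-2}$.  With \eqref{eq:monotone}, this gives
\begin{equation}\label{eq:w2}
 \int wy^2\,d\mu\ge1-2\varepsilon,\qquad
 \int w(y_g-y)^2\,d\mu\le4\|x_g-x\|^p+8\varepsilon\quad(g\in G).
\end{equation}
The closure of the image of $Y$ in $L_2(w\,d\mu)$ carries an orthogonal
representation, in which $y$ is centered.

Consider the functions $g\mapsto\|\pi(g)\xi-\xi\|^2$, where $\xi$ is a
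unit vector in an orthogonal representation with $P\xi=0$.  They form a
convex subset of $C(Q)$ that misses the open convex set
$\{F:\max F<\kappa^2\}$.  By the Hahn--Banach theorem, some probability
measure $\nu_0$ on $Q$ gives each of them integral at least $\kappa^2$.
Let $\nu$ be the average of the point mass at $e$ and the symmetrization of
$\nu_0$.  Then $0\le\pi(\nu)\le1-\kappa^2/4$ on the orthogonal complement
of the fixed vectors.

Run the random walk with law $\nu$ for
$N=\lceil4/\kappa^2\rceil\le8/\kappa^2$ steps.  Then
\[
 \E\int w(y_{g_N}-y)^2\,d\mu\ge2\bigl(1-\exp(-1)\bigr)\int wy^2\,d\mu
 \ge1-2\varepsilon .
\]
By \eqref{eq:w2} and Lemma~\ref{lem:walk},
\[
 1\le10\varepsilon+72Nd^p\le10\varepsilon+\frac{144}q\varepsilon^2
 \le10\varepsilon+36\varepsilon^2 .
\]
So $\varepsilon\ge1/13$, that is, $d^p\ge\kappa^2/(676q)$.  This proves
the lower bound in all cases.

\emph{Optimality.}  For $p\ge2$, use the examples on $\ell_p(\Omega)$ and
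\eqref{eq:delta-size}.  Let $p<2$, put $j=\lceil q\rceil$, and let
$H=\mathrm{SL}_3(\Z/2^j\Z)$, so that $2^j\le|H|\le2^{9j}$.  Since
$\mathrm{SL}_3(\Z)$ has property~$(T)$, the image $Q_0$ of a sufficiently
large fixed ball gives a Hilbert Kazhdan pair $(Q_0,1)$ for every such
$H$.  Equip the functions on $H$, modulo constants, with the norm
\[
 \|F\|=\Bigl(\sum_{h\in H,\ s\in Q_0}|F(hs)-F(h)|^q\Bigr)^{1/q}.
\]
The dual $X_0$ of this space is a quotient of an $\ell_p$-space.  Left
translations act on it isometrically, without nonzero fixed vectors.  The
functional $x(F)=F(e)-|H|^{-1}\sum_hF(h)$ is moved by at most $1$ under
$Q_0$.  The word length has norm at most $(|Q_0||H|)^{1/q}$, which is
bounded by a universal constant.  Since $|Q_0|$ is bounded, its mean is at
least a universal multiple of $j$.  Hence $\|x\|\ge c_0q$ for a universal
$c_0>0$.

Put $n=\lfloor\kappa^{-2}\rfloor$ and $G=H^n$, and let $Q$ be the union of
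the copies of $Q_0$ in the factors.  In an orthogonal representation, the
projections $P_i$ onto the vectors fixed by the factors commute.  So
$\|\xi-P\xi\|^2\le\sum_i\|\xi-P_i\xi\|^2$, and $(Q,\kappa)$ is a Hilbert
Kazhdan pair.  The space $\ell_p^n(X_0)$ is a quotient of an
$\ell_p$-space and has no nonzero $G$-fixed vectors.  The vector
$(x,\dots,x)$ has norm at least $c_0qn^{1/p}$ and is moved by at most $1$
under $Q$.  Any valid constant in \eqref{eq:gap} is therefore at most
$2\kappa^{2/p}/(c_0q)$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BFGM}
U.~Bader, A.~Furman, T.~Gelander, and N.~Monod,
\emph{Property $(T)$ and rigidity for actions on Banach spaces},
Acta Math. \textbf{198} (2007), 57--105.

\bibitem{BHV}
B.~Bekka, P.~de la Harpe, and A.~Valette,
\emph{Kazhdan's Property $(T)$},
Cambridge University Press, Cambridge, 2008.

\bibitem{BZ}
J.~Brieussel and T.~Zheng,
\emph{Speed of random walks, isoperimetry and compression of finitely
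generated groups},
Ann. of Math. (2) \textbf{193} (2021), 1--105.

\bibitem{BD}
R.~Bubley and M.~Dyer,
\emph{Path coupling: a technique for proving rapid mixing in Markov chains},
in \emph{Proc. 38th IEEE Symposium on Foundations of Computer Science},
1997, 223--231.

\bibitem{Cheng}
Q.~Cheng,
\emph{Kazhdan's property $(T)$ for subspaces and quotients of
$L_p$-spaces},
preprint, 2026, arXiv:2609.01447.

\bibitem{Hardin}
C.~D.~Hardin, Jr.,
\emph{Isometries on subspaces of $L_p$},
Indiana Univ. Math. J. \textbf{30} (1981), 449--465.

\bibitem{IM}
P.~Ivanisvili and C.~Mooney,
\emph{Sharpening the triangle inequality: envelopes between $L^2$ and
$L^p$ spaces},
Anal. PDE \textbf{13} (2020), 1591--1603.

\bibitem{Lamperti}
J.~Lamperti,
\emph{On the isometries of certain function-spaces},
Pacific J. Math. \textbf{8} (1958), 459--466.

\bibitem{Matousek}
J.~Matou\v sek,
\emph{On embedding expanders into $\ell_p$ spaces},
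Israel J. Math. \textbf{102} (1997), 189--197.

\bibitem{NP}
A.~Naor and Y.~Peres,
\emph{Embeddings of discrete groups and the speed of random walks},
Int. Math. Res. Not. IMRN (2008), Art. ID rnn076.

\bibitem{NS}
A.~Naor and L.~Silberman,
\emph{Poincar\'e inequalities, embeddings, and wild groups},
Compos. Math. \textbf{147} (2011), 1546--1572.

\bibitem{RN}
C.~Ryll-Nardzewski,
\emph{On fixed points of semigroups of endomorphisms of linear spaces},
in \emph{Proc. Fifth Berkeley Sympos. Math. Statist. and Probability},
vol.~II, part~1, University of California Press, Berkeley, 1967, 55--61.

\bibitem{WW}
L.~R.~Williams and J.~H.~Wells,
\emph{$L^p$ inequalities},
J. Math. Anal. Appl. \textbf{64} (1978), 518--529.

\end{thebibliography}
\end{document}
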